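\documentclass[a4paper,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.2cm]{geometry}
\usepackage{mathtools,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\sfA}{\mathsf{A}}
\newcommand{\sff}{\mathsf{f}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent\textbf{\# #1.}}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

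\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}

\title[Weakly cooled ion clouds in Paul traps]{Convergence to a periodic state with log-normal tails for weakly cooled ion clouds in Paul traps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Collisions between ions in a radio-frequency trap draw energy from the driving field. We prove that arbitrarily weak linear cooling still prevents runaway heating. For any number of identical particles with singular repulsion and a time-periodic linear force, the Langevin dynamics has a periodic state if and only if the one-particle equation is asymptotically stable. This state is unique and attracts solutions exponentially fast. For non-resonant Paul traps at weak friction, we show that it gives probability $\exp(-\Theta((\ln h)^2))$ to energies above $h$.
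\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study the long time behaviour of the Langevin system
\begin{equation}\label{eq:SDE}
 \dd x_i=v_i\dd t,\qquad
 \dd v_i=\big(-K(t)x_i-\Gamma(t)v_i+F_i(x)\big)\dd t+\sigma\dd B_i,
 \qquad 1\le i\le N,
\end{equation}
for $N\ge2$ identical particles in $\R^d$, $d\ge2$. Here $\sigma>0$ and the $B_i$ are independent Brownian motions. The real $d\times d$ matrices $K(t)$ and $\Gamma(t)$ are continuous and $1$-periodic, with no condition of sign or symmetry. We write $z=(x,v)$, $z_i=(x_i,v_i)$, $x_{ij}=x_i-x_j$, and similarly $v_{ij}$, $z_{ij}$. The interaction is
\[
 F=-\nabla U,\qquad U(x)=\sum_{i<j}W(\abs{x_{ij}}),
\]
where $W\in\cC^2((0,\infty))$ is non-negative and satisfies, for some $s>0$ and $r_0\in(0,1]$,\footnote{The symbols $\lesssim$, $\gtrsim$, $\asymp$ and $O(\cdot)$ stand for inequalities up to positive constants. Unless we say otherwise, these constants, and those called $c$ or $C$, may depend on $N$, $d$, $\sigma$, $K$, $\Gamma$, $W$, but not on the initial state.}
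\begin{equation}\label{eq:W}
 -W'(r)\asymp r^{-s-1}\quad\text{for } r\le r_0,
 \qquad
 W(r)+r\abs{W'(r)}\lesssim1\quad\text{for } r\ge r_0 .
\end{equation}
This includes the Riesz potentials $r^{-s}/s$, the Yukawa potential and, after adding a constant, the Lennard-Jones potential. The state space is $\cX=\cO\times\R^{Nd}$, with $\cO=\{x: x_i\ne x_j \text{ for } i\neq j\}$. We measure the size of a state by the energy
\[
 E(z)=1+\tfrac12\abs{z}^2+U(x),
\]
whose sublevel sets are compact in $\cX$.

The main example is the Paul trap \cite{Paul}, for which $d=3$ and, in the hyperbolic geometry,
\begin{equation}\label{eq:Paul}
 W(r)=\frac1r,\qquad \Gamma=\gamma I,\qquad
 K(t)=(\mathsf a-2\mathsf q\cos2\pi t)\diag(1,1,-2).
\end{equation}
The friction $\gamma>0$ models the cooling. Laplace's equation forces $\tr K=0$, so at no instant does the trap potential confine. A single ion is nevertheless held when $(\mathsf a,\mathsf q)$ lies inside the stability region of the corresponding Mathieu equations. In general, let $\Phi(t,t')$ be the propagator of the one-particle equation
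\[
 \dot\zeta=\sfA(t)\zeta,\qquad
 \sfA=\begin{pmatrix}0&I\\-K&-\Gamma\end{pmatrix},
 \qquad \kappa:=\sup_t\norm{\sfA(t)}.
\]
A single particle is asymptotically stable when
\begin{equation}\label{eq:stable}
 \text{the spectral radius of $\Phi(1,0)$ is smaller than $1$.}
\end{equation}

With two ions or more, a collision at a suitable phase of the drive can multiply the energy by a factor larger than one, however large the energy already is. This effect is called radio-frequency heating. The friction only removes a fraction of order $\gamma$ of the energy per period. It is therefore not clear that a weakly cooled cloud has a stationary regime at all.

Let $P_{t,t'}$ be the transition kernel of \eqref{eq:SDE} from time $t$ to time $t'\geq t$. A \emph{periodic state} is a family of probability measures $(G_t)_{t\in\R}$ on $\cX$ such that $G_{t+1}=G_t$ and $G_tP_{t,t'}=G_{t'}$. For a weight $m\ge1$ we set $\norm{\mu}_m=\int m\dd\abs{\mu}$. Our first result says that the interaction does not change the threshold of stability.

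\begin{thm}\label{thm:main}
Let $W$ satisfy \eqref{eq:W}. The system \eqref{eq:SDE} has a periodic state $G$ if and only if \eqref{eq:stable} holds. In that case,
\begin{enumerate}
 \item $G$ is unique, and there is $\delta>0$, depending only on $d,s,K,\Gamma$, such that
 \[
  \sup_{t}\int_\cX \exp\big(\delta(\ln E)^2\big)\dd G_t<\infty ;
 \]
 \item for every $k>0$ there are $C,\lambda>0$ such that, for every probability measure $\mu$ with $\norm{\mu}_{E^k}<\infty$ and every $t\ge0$,
 \[
  \norm{\mu P_{0,t}-G_t}_{E^k}\le Ce^{-\lambda t}\norm{\mu-G_0}_{E^k}.
 \]
\end{enumerate}
\end{thm}

The second result shows that the weight $\exp(\delta(\ln E)^2)$ is optimal, up to the value of $\delta$.

\begin{thm}\label{thm:tails}
Let $W(r)=r^{-s}/s$ with $s>0$, $\Gamma=\gamma I$ and $K=\diag(K_1,\dots,K_d)$ with $\tr K\equiv0$. Assume that the Floquet multipliers of each equation $\ddot y+K_a(t)y=0$ lie on the unit circle and are not roots of unity. Then there is $\gamma_0>0$, depending only on $K$, such that for $0<\gamma<\gamma_0$ condition \eqref{eq:stable} holds and
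\[
 e^{-\delta'(\ln h)^2}\lesssim G_t(E\ge h)\lesssim e^{-\delta(\ln h)^2},
 \qquad h\ge1,\ t\in\R .
\]
The constants $0<\delta\le\delta'<\infty$ do not depend on $N\ge2$ or on $\sigma$.
\end{thm}

For the trap \eqref{eq:Paul}, the assumption on the multipliers holds for almost every $(\mathsf a,\mathsf q)$ inside the stability region, since the Hill discriminants are non-constant analytic functions of the parameters.

Theorem \ref{thm:tails} shows that the periodic state is far from thermal. For one ion it is Gaussian, and in a static harmonic well the Gibbs measure has exponential energy tails for every $N$. Here all polynomial moments are finite, but $\exp(\eps E^\alpha)$ is not integrable for any $\eps,\alpha>0$. The reason for the exponent is that about $\ln h$ close collisions are needed to reach the energy $h$, and the probability of each one is a negative power of the current energy.

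Radio-frequency heating of ion clouds was studied experimentally and numerically in \cite{B88,B89}, where the cloud state is explained by a balance between heating and cooling. Heating rates have been computed from that balance \cite{NWB}, and the heating has been traced to isolated close encounters \cite{vM}. For one ion in a neutral buffer gas, collisions can cause runaway \cite{MD} and produce power-law tails \cite{DeVoe}. To our knowledge, neither the existence of a stationary regime for interacting ions at weak friction nor the form of its tails had been established.

On the mathematical side, geometric ergodicity of Langevin dynamics with singular potentials was proved by Herzog and Mattingly \cite{HM19} and by Lu and Mattingly \cite{LM}; see \cite{DNT} for a recent extension. These works concern static confining potentials, for which the conservative part of the dynamics preserves the energy. The weights of \cite{HM19,LM} grow exponentially with the energy, so by Theorem \ref{thm:tails} they cannot be Lyapunov functions in our setting. Convergence to a periodic state is known for regular drifts \cite{FZZ}, and for driven Langevin dynamics with bounded forces in a periodic box \cite{JPS,DG}.

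We use the Harris theorem, and the main work is its Lyapunov condition. We obtain it over several periods, by showing that the noise makes heating collisions unlikely. A virial estimate gives a time at which the particles form well separated clusters of small internal energy. This estimate uses a smoothed version of the corrector of \cite{LM}, which is a particle analogue of the Morawetz multiplier. Cluster decompositions are a classical tool of $N$-body scattering theory \cite{DeG}. If the forces between clusters are switched off, their centres become Gaussian and independent of the internal motion, and in dimension $d\ge2$ the clusters miss each other. Girsanov's theorem then restores the missing forces at a small cost. The argument needs all particles to have the same $K$ and $\Gamma$; we do not treat mixtures of species.

Section \ref{sec:Lyap} establishes the Lyapunov condition and Section \ref{sec:pos} the positivity condition. Section \ref{sec:chain} builds the sequences of collisions that give the lower bound on the tails. Both theorems are proved in Section \ref{sec:proofs}. The version of the Harris theorem that we use is stated in Appendix \ref{sec:Harris}.

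\section{Lyapunov functions}\label{sec:Lyap}

We look for weights $m$ and an integer $T$ such that
\begin{equation}\label{eq:Lyap}
 P_{0,T}\,m\le\rho\, m+C\qquad\text{for some }\rho<1 .
\end{equation}
We write $Z_t$ for the solution of \eqref{eq:SDE}. The matrices $K$, $\Gamma$, $\sfA$ act on $N$-particle vectors particle by particle.

\subsection{Preliminaries}

The first lemma bounds the growth of the energy. It holds for any number of particles, including one.

\begin{lemma}\label{lem:growth}
Solutions of \eqref{eq:SDE} are global in $\cX$. If $Z_{t_0}=z$ and $T>0$, then
\[
 \sup_{t_0\le t\le t_0+T}\sqrt{E(Z_t)}\le e^{\kappa T}\big(\sqrt{E(z)}+\xi\big),
\]
where $\xi\ge0$ satisfies $\PP(\xi>u)\le Ce^{-cu^2}$, with $c,C$ depending only on $N,d,\sigma,T$.
\end{lemma}

\begin{proof}[{\bf Proof of Lemma \ref{lem:growth}}]
The interaction cancels in It\^o's formula for $E$, which reads
\[
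 \dd E=\big(z\cdot\sfA z+\tfrac12Nd\sigma^2\big)\dd t+\sigma v\cdot\dd B .
\]
Since $z\cdot\sfA z\le2\kappa E$ and the square root is concave,
\[
 \dd\sqrt E\le\big(\kappa\sqrt E+\tfrac14Nd\sigma^2\big)\dd t+\dd\mathcal M,
 \qquad
 \dd\langle\mathcal M\rangle=\frac{\sigma^2\abs v^2}{4E}\dd t\le\frac{\sigma^2}2\dd t ,
\]
for a martingale $\mathcal M$ starting from $0$. Gronwall's lemma gives the bound with $\xi=\frac14Nd\sigma^2T+\sup\mathcal M$, up to the explosion time. The sublevel sets of $E$ are compact, so there is no explosion. The tail of $\xi$ follows from the exponential martingale inequality.
\end{proof}

The next lemma says that, at most times, the potential energy is small and nearby particles have similar velocities. For $\ell\ge1$, set
\[
 \cE_\ell(z)=U(x)+\sum_{i<j}\abs{v_{ij}}^2\,\one_{\abs{x_{ij}}\le\ell}.
\]

\begin{lemma}\label{lem:virial}
If $Z_0=z$, then, uniformly in $\ell\ge1$,
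\[
 \int_0^1\EE\,\cE_\ell(Z_t)\dd t\lesssim\ell\sqrt{E(z)} .
\]
\end{lemma}

\begin{proof}[{\bf Proof of Lemma \ref{lem:virial}}]
Let $\phi(y)=\sqrt{\ell^2+\abs y^2}$ and $\psi(x)=\sum_{i<j}\phi(x_{ij})$, and consider
\[
 H(z)=v\cdot\nabla\psi(x)=\sum_{i<j}\frac{x_{ij}\cdot v_{ij}}{\sqrt{\ell^2+\abs{x_{ij}}^2}} .
\]
We have $\abs{\nabla\psi}\lesssim1$, hence $\abs H\lesssim\sqrt E$, and
\[
 \dd H=\big(v\cdot\nabla^2\psi\,v+\nabla\psi\cdot F-\nabla\psi\cdot(Kx+\Gamma v)\big)\dd t+\sigma\nabla\psi\cdot\dd B .
\]
Since $\nabla^2\phi\ge\ell^2\phi^{-3}I$, the first term is at least $(3\ell)^{-1}\sum_{i<j}\abs{v_{ij}}^2\one_{\abs{x_{ij}}\le\ell}$. The second term is
\[
 \nabla\psi\cdot F=-\sum_{i<j}W'(\abs{x_{ij}})\,c_{ij},\qquad
 c_{ij}=\frac{x_{ij}}{\abs{x_{ij}}}\cdot\sum_{k=1}^N\big(\nabla\phi(x_{ik})-\nabla\phi(x_{jk})\big).
\]
As $x_{ik}-x_{jk}=x_{ij}$ and $\phi$ is convex, each $k$ contributes a non-negative amount to $c_{ij}$. Keeping only $k=i$ and $k=j$ for the lower bound, we get
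\[
 \frac{2\abs{x_{ij}}}{\phi(x_{ij})}\le c_{ij}\le2N .
\]
By \eqref{eq:W}, a pair with $\abs{x_{ij}}\le r_0$ contributes at least $c\abs{x_{ij}}^{-s}/\ell\gtrsim W(\abs{x_{ij}})/\ell$. For the other pairs, $W$ and $W'$ are bounded. The drift of $H$ is therefore at least $c\,\cE_\ell/\ell-C\sqrt E$. We integrate over $[0,1]$, take expectations and use Lemma \ref{lem:growth}.
\end{proof}

We will compare \eqref{eq:SDE} with simpler systems through the following standard consequence of Girsanov's theorem.

\begin{lemma}\label{lem:Gir}
Let $\widetilde Z$ solve \eqref{eq:SDE} on $[t_0,t_1]$ with $F(x)$ replaced by another force $\widetilde F(t,x,v)$, and let $Z_{t_0}=\widetilde Z_{t_0}=z\in\cX$. Let $\cA$ be a measurable set of continuous paths in $\cX$ along which $\int_{t_0}^{t_1}\abs{F-\widetilde F}^2\dd t\le\sigma^2\Lambda$. Then
\[
 \PP(Z\in\cA)\ge e^{-\Lambda}\,\PP(\widetilde Z\in\cA)^2 .
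\]
\end{lemma}

\begin{proof}[{\bf Proof of Lemma \ref{lem:Gir}}]
By monotone convergence we may assume that $E\le n$ along the paths of $\cA$, for some $n$. Let $u=\sigma^{-1}(F-\widetilde F)$, evaluated along $\widetilde Z$. Let $\tau$ be the first time at which $E(\widetilde Z)$ exceeds $n$ or $\int_{t_0}^t\abs u^2$ exceeds $\Lambda$, with $\tau=t_1$ if neither happens. Set
\[
 \mathcal Y=\exp\Big(\int_{t_0}^\tau u\cdot\dd B-\frac12\int_{t_0}^\tau\abs u^2\dd t\Big).
\]
Under the probability $\mathcal Y\,\PP$, the process $\widetilde Z$ solves \eqref{eq:SDE} up to time $\tau$, and $\tau=t_1$ on $\{\widetilde Z\in\cA\}$. By uniqueness, $\PP(Z\in\cA)\ge\EE[\mathcal Y\one_{\widetilde Z\in\cA}]$. Since $\EE\,\mathcal Y^{-1}\le e^\Lambda$, the Cauchy--Schwarz inequality concludes the proof.
\end{proof}

\subsection{Energy loss with high probability}

In the rest of this section we assume \eqref{eq:stable}. We fix an integer $T\ge2$ and an exponent $\theta$ such that
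\begin{equation}\label{eq:T}
 \sup_{0\le t_0\le1}\norm{\Phi(T,t_0)}\le\tfrac18e^{-\kappa},
 \qquad
 \theta=\frac1{12d(s+1)+3}.
\end{equation}

\begin{prop}\label{prop:key}
If $Z_0=z$ and $R=\sqrt{E(z)}$, then $\PP\big(E(Z_T)>\tfrac12R^2\big)\lesssim R^{-\theta}$.
\end{prop}

\begin{proof}[{\bf Proof of Proposition \ref{prop:key}}]
We may assume that $R$ is large. We use the two lengths
\[
 \ell=R^{1-3\theta},\qquad b=R^{-6d\theta}.
\]

\step{Step 1: Splitting into clusters}
By Lemma \ref{lem:virial}, there is a deterministic time $t_0\in[0,1]$ such that $\EE\,\cE_\ell(Z_{t_0})\lesssim R^{2-3\theta}$. By Markov's inequality and Lemma \ref{lem:growth}, outside an event of probability $O(R^{-\theta})$ the state $z^0=Z_{t_0}$ satisfies
\begin{equation}\label{eq:good}
 \abs{z^0}^2\le8e^{2\kappa}R^2,\qquad \cE_\ell(z^0)\le R^{2-2\theta}.
\end{equation}
By the Markov property, it is enough to treat a solution that starts at time $t_0$ from a fixed point $z^0$ satisfying \eqref{eq:good}.

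Let $M\ge4$ be a constant, to be chosen in Step 3. There are fewer than $N^2$ pairs of particles, so one of the intervals
\[
 (u,Mu],\qquad u=2R^{1-\theta}M^k,\quad 0\le k<N^2,
\]
contains none of the numbers $\abs{z^0_{ij}}$. We fix this $u$. Then $\abs{z_{ij}^0}\le u$ is an equivalence relation, and we call its classes clusters. If $i$ and $j$ are in different clusters, then
\begin{equation}\label{eq:sep}
 \abs{z^0_{ij}}>Mu\qquad\text{and}\qquad\abs{x^0_{ij}}>\ell .
\end{equation}
Indeed, $\abs{x_{ij}^0}\le\ell$ and \eqref{eq:good} would give $\abs{z^0_{ij}}\le\ell+R^{1-\theta}\le u$.

\step{Step 2: The decoupled system}
Let $\widetilde F$ be obtained from $F$ by deleting the forces between different clusters. Let $\widetilde Z=(\tilde x,\tilde v)$ be the corresponding solution, starting from $z^0$ at time $t_0$. For a cluster $A$, we define
\[
 \bar z_A(t)=\Phi(t,t_0)\frac1{\abs A}\sum_{i\in A}z_i^0,\qquad
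 \bar B_A=\frac1{\abs A}\sum_{i\in A}B_i,\qquad
 g_A(t)=\sigma\int_{t_0}^t\Phi(t,t')\binom{0}{\dd\bar B_A(t')}.
\]
The forces inside $A$ add up to zero, so the mean of the $\widetilde Z_i$ over $A$ is $\bar z_A+g_A$. We write
\[
 \widetilde Z_i=\bar z_A+g_A+\zeta_i,\qquad i\in A .
\]
The $\zeta_i$ solve a closed system driven by the processes $B_i-\bar B_A$. Hence the family $\zeta=(\zeta_i)_i$ is independent of the Gaussian family $(g_A)_A$.

By linearity of the external force, $(\widetilde Z_i-\bar z_A)_{i\in A}$ solves \eqref{eq:SDE} with $\abs A$ particles. Its initial energy is at most $Nu^2$, by \eqref{eq:good}. Let $U^{\rm int}$ be the potential energy of the pairs that lie in a common cluster; it is a function of $\zeta$. Lemma \ref{lem:growth} gives a constant $C_1\ge1$, independent of $M$ and $R$, such that the event
\[
 \Omega_1=\Big\{\sum_i\abs{\zeta_i}^2+U^{\rm int}\le C_1^2u^2\ \text{ on }[t_0,T]\Big\}
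\]
has probability $1-O(R^{-\theta})$. This event depends only on $\zeta$. The event
\[
 \Omega_2=\Big\{\max_A\abs{g_A}\le R^\theta\ \text{ on }[t_0,T]\Big\}
\]
also has probability $1-O(R^{-\theta})$. We set $\Omega=\Omega_1\cap\Omega_2$.

\step{Step 3: Encounters between clusters are short}
Fix $i\in A$ and $j\in A'$ with $A\ne A'$. Write $\tilde x_{ij}=p+y+g$, where $p$, $y$, $g$ are the position components of $\bar z_A-\bar z_{A'}$, $\zeta_i-\zeta_j$ and $g_A-g_{A'}$. Let $D=\abs{(p,\dot p)(t_0)}$ and $C_2=e^{\kappa T}$. By \eqref{eq:good} and \eqref{eq:sep}, $(M-2)u\le D\lesssim R$. On $[t_0,T]$,
\[
 \abs{(p,\dot p)}\ge\frac D{C_2},\qquad \Big|\frac{\dd}{\dd t}(p,\dot p)\Big|\le\kappa C_2D .
\]
Cut $[t_0,T]$ into a bounded number of intervals of length at most $(4\kappa C_2^2)^{-1}$. On each of them, either $\abs p\ge D/(4C_2)$ throughout, or $\mathbf n\cdot\dot p\ge D/(4C_2)$ throughout for a fixed unit vector $\mathbf n$.

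We now choose $M=2+16C_1C_2$. On $\Omega_1$, both $\abs y$ and $\abs{\dot y}$ are at most $2C_1u\le D/(8C_2)$. The same alternative thus holds for $p+y$, with $D/(8C_2)$ in place of $D/(4C_2)$. Since $D\ge R^{1-\theta}\gg R^\theta$, the set
\[
 \mathcal I=\{t\in[t_0,T]:\abs{p(t)+y(t)}\le4R^\theta\},
\]
which depends only on $\zeta$, satisfies
\begin{equation}\label{eq:I}
 \abs{\mathcal I}\lesssim R^\theta/D\le R^{2\theta-1}\qquad\text{on }\Omega_1 .
\end{equation}
On $\Omega_2$, we have $\abs{\tilde x_{ij}}\ge2R^\theta$ outside $\mathcal I$.

\step{Step 4: Encounters between clusters are not close}
On $\Omega$ we have $\abs{\tilde v_{ij}}\le C_3R$ for some constant $C_3$. By \eqref{eq:sep}, $\abs{\tilde x_{ij}}\ge\ell/2$ on $[t_0,t_0+\eta]$, where $\eta=R^{-3\theta}/(2C_3)$. So if $\Omega$ occurs and $\abs{\tilde x_{ij}}$ reaches the value $b$, then $\abs{\tilde x_{ij}}\le2b$ on a subset of $\mathcal I\cap[t_0+\eta,T]$ of measure at least $b/(C_3R)$.

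The upper right block of $\Phi(t,t')$ equals $(t-t')I+O((t-t')^2)$. Hence, for $t\ge t_0+\eta$, the covariance of the Gaussian vector $g(t)$ is at least $c\eta^3I$. Since $g$ is independent of $\zeta$,
\[
 \PP\big(\abs{\tilde x_{ij}(t)}\le2b\,\big|\,\zeta\big)\lesssim b^d\eta^{-3d/2}.
\]
Markov's inequality and \eqref{eq:I} give
\begin{align*}
 \PP\Big(\Omega\cap\big\{\min_{[t_0,T]}\abs{\tilde x_{ij}}\le b\big\}\Big)
 &\le\frac{C_3R}{b}\,\EE\Big[\one_{\Omega_1}\int_{\mathcal I\cap[t_0+\eta,T]}
   \PP\big(\abs{\tilde x_{ij}(t)}\le2b\,\big|\,\zeta\big)\dd t\Big]\\
 &\lesssim b^{d-1}R^{(2+9d/2)\theta}\le R^{(2-3d/2)\theta}\le R^{-\theta}.
\end{align*}
The last two inequalities use $d\ge2$.

\step{Step 5: Conclusion}
Let $\Omega'\subset\Omega$ be the event on which, in addition, all distances between particles of different clusters stay above $b$. Then $\PP(\Omega')=1-O(R^{-\theta})$. By \eqref{eq:W}, $\abs{W'(r)}\lesssim r^{-1}+r^{-s-1}$. On $\Omega'$, we split the time integral of each pair along its set $\mathcal I$ and obtain
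\[
 \int_{t_0}^T\abs{F-\widetilde F}^2\dd t\lesssim b^{-2s-2}R^{2\theta-1}+R^{-2\theta}\lesssim R^{-\theta},
\]
by the choice of $\theta$. Next, \eqref{eq:T} and \eqref{eq:good} give $\sum_A\abs A\,\abs{\bar z_A(T)}^2\le R^2/8$. On $\Omega'$, the terms $g_A$ and $\zeta_i$ are $O(R^{1-\theta})$, and $U\lesssim u^2+b^{-s}=o(R^2)$. Hence $E(\widetilde Z_T)\le R^2/2$ on $\Omega'$ when $R$ is large. Lemma \ref{lem:Gir} with $\Lambda=O(R^{-\theta})$ yields $\PP(E(Z_T)\le R^2/2)\ge1-O(R^{-\theta})$.
\end{proof}

\subsection{Polynomial and log-normal weights}

\begin{prop}\label{prop:Lyap}
Let $\delta=\theta/(64\kappa T)$. The weights $E^k$, $k>0$, and $m_*=\exp(2\delta(\ln E)^2)$ satisfy \eqref{eq:Lyap}. Moreover, for $0\le t\le T$,
\begin{equation}\label{eq:short}
 P_{0,t}E^k\lesssim E^k,\qquad P_{0,t}\sqrt{m_*}\lesssim m_* .
\end{equation}
In the bounds on $E^k$, the constants depend on $k$.
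\end{prop}

\begin{proof}[{\bf Proof of Proposition \ref{prop:Lyap}}]
Let $Z_0=z$ and $R^2=E(z)$. Lemma \ref{lem:growth} gives $\EE\,E(Z_t)^{2k}\lesssim R^{4k}$ for $t\le T$, and the first bound in \eqref{eq:short} follows. With Proposition \ref{prop:key} and the Cauchy--Schwarz inequality,
\[
 P_{0,T}E^k(z)\le\big(2^{-k}+CR^{-\theta/2}\big)E^k(z),
\]
which implies \eqref{eq:Lyap} for $E^k$.

Now let $Y=\ln E(z)=2\ln R$. Lemma \ref{lem:growth} gives $0\le\ln E(Z_t)\le Y+2\kappa T+2\ln(1+\xi/R)$. Since $Y\le R$,
\[
 (\ln E(Z_t))^2\le Y^2+4\kappa TY+C(1+\xi).
\]
By the choice of $\delta$, this means that
\[
 m_*(Z_t)\le m_*(z)\,R^{\theta/4}e^{C(1+\xi)},\qquad 0\le t\le T .
\]
The variable $\xi$ has all exponential moments and $R^{\theta/4}\lesssim m_*(z)$, so the second bound in \eqref{eq:short} follows. On the event $E(Z_T)\le R^2/2$ we have $m_*(Z_T)\lesssim m_*(z)e^{-4\delta Y\ln2}$. On its complement we use Proposition \ref{prop:key} and the Cauchy--Schwarz inequality. This gives
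\[
 P_{0,T}\,m_*(z)\lesssim\big(R^{-8\delta\ln2}+R^{-\theta/4}\big)m_*(z),
\]
and \eqref{eq:Lyap} holds for $m_*$.
\end{proof}

\section{The positivity condition}\label{sec:pos}

We prove a lower bound on transition probabilities near a reference path. The bound does not depend on the speed of the path, which will matter in Section \ref{sec:chain}. We write $\abs S$ for the Lebesgue measure of a set $S$.

\begin{prop}\label{prop:tube}
For $\varrho\in(0,1]$ and $L\ge1$, there is $c>0$ with the following property. Let $1/L\le t_1-t_0\le L$, and let $x^*\in\cC^2([t_0,t_1];\R^{Nd})$ satisfy
\begin{equation}\label{eq:ref}
 \min_{i\ne j}\abs{x^*_{ij}}\ge4\varrho,\qquad
 \abs{\ddot x^*+\Gamma\dot x^*+Kx^*}\le L .
\end{equation}
Define
\begin{equation}\label{eq:D}
 \cD(t)=\{(x,v):\abs{x-x^*(t)}\le\varrho,\ \abs{v-\dot x^*(t)}\le L\}.
\end{equation}
Then $P_{t_0,t_1}(z,S)\ge c\abs S^2$ for every $z\in\cD(t_0)$ and every Borel set $S\subset\cD(t_1)$.
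\end{prop}

\begin{proof}[{\bf Proof of Proposition \ref{prop:tube}}]
All constants below depend only on $\varrho$, $L$ and the system. Let $\widetilde Z=(x^*+y,\dot x^*+\dot y)$ start from $z$, with $\dd\dot y=\sigma\dd B$. This corresponds to the force $\widetilde F=\ddot x^*+Kx+\Gamma v$. The Gaussian density of $\widetilde Z_{t_1}$ is bounded below on $\cD(t_1)$.

Condition on a value of $\widetilde Z_{t_1}$ in $\cD(t_1)$. Then $y=y_0+\beta$, where $y_0$ is the cubic polynomial that matches the positions and velocities at both ends. The process $\beta$ is a centred Gaussian bridge whose law does not depend on these data, with Cameron--Martin space $H^2_0(t_0,t_1)$. There is a curve $\chi$ with the same end data as $y_0$ such that $\abs\chi\le\frac54\varrho$ and $\norm{\chi}_{\cC^2}\le C$. To obtain it, interpolate the positions linearly and correct the velocities near the two ends. The Cameron--Martin formula and the symmetry of $\beta$ give
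\[
 \PP\big(\norm{y_0+\beta-\chi}_{\cC^1}\le\tfrac14\varrho\big)
 \ge\exp\Big(-\frac{\norm{\ddot\chi-\ddot y_0}_{L^2}^2}{2\sigma^2}\Big)
   \PP\big(\norm\beta_{\cC^1}\le\tfrac14\varrho\big)\ge c .
\]
The last bound is uniform in $t_1-t_0\in[1/L,L]$ by scaling.

So with probability at least $c\abs S$ we have $\widetilde Z_{t_1}\in S$, together with $\abs y\le\frac32\varrho$ and $\abs{\dot y}\le C$ on $[t_0,t_1]$. Along such paths the mutual distances are at least $\varrho$, and
\[
 F-\widetilde F=F(x^*+y)-(\ddot x^*+\Gamma\dot x^*+Kx^*)-Ky-\Gamma\dot y
\]
is bounded. We conclude with Lemma \ref{lem:Gir}.
\end{proof}

\begin{lemma}\label{lem:pos}
Let $t_0<t_1$. Then $P_{t_0,t_1}(z,S)>0$ for every $z\in\cX$ and every Borel set $S\subset\cX$ with non-empty interior. Moreover, for every compact set $\cC\subset\cX$ there is $\alpha>0$ such that
\[
 \norm{P_{t_0,t_1}(z,\cdot)-P_{t_0,t_1}(z',\cdot)}_1\le2(1-\alpha),\qquad z,z'\in\cC .
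\]
\end{lemma}

\begin{proof}[{\bf Proof of Lemma \ref{lem:pos}}]
Fix $z_*\in\cX$. Since $d\ge2$, the open set $\cO$ is connected. So for each $z\in\cX$ there are a smooth path $x^*$ and constants $\varrho,L$ as in Proposition \ref{prop:tube} such that $\cD(t_0)$ and $\cD(t_1)$ are neighbourhoods of $z$ and $z_*$. The first claim follows.

Covering $\cC$ by finitely many of these neighbourhoods, we find a ball $\cB$ around $z_*$ such that $P_{t_0,t_1}(z,S)\ge c\abs S^2$ for all $z\in\cC$ and $S\subset\cB$. Given $z,z'\in\cC$, let $\cB=S\cup S'$ be a Hahn decomposition for the difference of the two transition measures. Their minimum has mass at least $c(\abs S^2+\abs{S'}^2)\ge c\abs\cB^2/2$.
\end{proof}

\section{Chains of heating collisions}\label{sec:chain}

In this section we work under the assumptions of Theorem \ref{thm:tails}. We let two ions fly apart along a coordinate axis and return to the origin, where they collide and may leave along another axis. We first choose the axes so that the speed grows geometrically. We then estimate the probability of following this motion.

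\subsection{Choice of the axes}

Let $y_{a,t}$ be the solution of $\ddot y+\gamma\dot y+K_ay=0$ with $y(t)=0$ and $\dot y(t)=1$. Let $\tau_a(t)$ be its first zero after $t$. The gain in speed over this flight is
\[
 g_a(t)=-\dot y_{a,t}(\tau_a(t))>0 .
\]

\begin{lemma}\label{lem:axes}
After relabelling the axes, there is $\gamma_0>0$ such that the following holds for $0<\gamma<\gamma_0$. Condition \eqref{eq:stable} is satisfied, and $\tau_a(t)-t$ and $g_a(t)$ are positive, continuous and $1$-periodic. Moreover, there is a sequence $a_n\in\{1,2\}$ such that, with $t_0=0$ and $t_{n+1}=\tau_{a_n}(t_n)$,
\begin{equation}\label{eq:Pi}
 ce^{cn}\le\Pi_n:=\prod_{k<n}g_{a_k}(t_k)\le e^{Cn}.
\end{equation}
Here $c,C>0$ depend only on $K$.
\end{lemma}

\begin{proof}[{\bf Proof of Lemma \ref{lem:axes}}]
The substitution $y=e^{-\gamma t/2}\tilde y$ leads to the undamped equation with coefficient $K_a-\gamma^2/4$. For small $\gamma$ its multipliers are still on the unit circle, because they differ from $\pm1$ at $\gamma=0$. This proves \eqref{eq:stable}.

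\step{Step 1: Unbounded gain for $\gamma=0$}
We use the amplitude--phase form of Floquet solutions \cite{CS}. The $a$-th equation has a solution $w_ae^{i\vartheta_a}$, where $w_a>0$ is $1$-periodic and
\[
 \dot\vartheta_a=w_a^{-2},\qquad
 \vartheta_a(t+1)=\vartheta_a(t)+\omega_a,\qquad
 \ddot w_a+K_aw_a=w_a^{-3}.
\]
The multipliers are $e^{\pm i\omega_a}$, so $\omega_a/\pi$ is irrational. From $y_{a,t}(t')=w_a(t)w_a(t')\sin(\vartheta_a(t')-\vartheta_a(t))$ we read off
\[
 \vartheta_a(\tau_a(t))=\vartheta_a(t)+\pi,\qquad
 g_a(t)=\frac{w_a(t)}{w_a(\tau_a(t))}.
\]
Thus $\tau_a$ acts on $\R/\mathbb Z$ as a conjugate of an irrational rotation, and all its forward orbits are dense.

The functions $w_a$ are not all proportional. Otherwise $K_a=w_a^{-4}-\ddot w_1/w_1$ for every $a$, and $\tr K=0$ would give $\ddot w_1>0$ everywhere, which is impossible for a periodic function. We relabel the axes so that $w_2/w_1$ is not constant, and we fix
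\[
 \min\frac{w_2}{w_1}<\beta_-<\beta_+<\max\frac{w_2}{w_1}.
\]
Start from any time. Use axis $1$ until a collision time at which $w_2/w_1>\beta_+$, then axis $2$ until a collision time at which $w_2/w_1<\beta_-$, and repeat. By density, each stage is finite. The quantity $\Pi_nw_{a_n}(t_n)$ is constant as long as the axis does not change. Each pair of changes multiplies it by more than $\beta_+/\beta_->1$. Hence the product of the gains is unbounded.

\step{Step 2: Small friction}
Zeros of $y_{a,t}$ are simple. So $\tau_a$ and $g_a$ are defined and continuous in $(t,\gamma)$ for small $\gamma\geq0$. By Step 1, for $\gamma=0$ and each starting time $t\in[0,1]$, some finite sequence of axes has total gain larger than $2$. This is an open condition in $(t,\gamma)$. By compactness and periodicity there are $n_0$ and $\gamma_0$ such that, for every $t$ and $\gamma<\gamma_0$, a sequence of length at most $n_0$ has total gain larger than $2$. We concatenate these sequences. Since single gains are bounded above and below, \eqref{eq:Pi} follows.
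\end{proof}

\subsection{Flights and collisions}

Fix $\gamma\in(0,\gamma_0)$ and set $R_n=R_0\Pi_n$, where $R_0$ will be large. Note that $R_n\gtrsim R_0$ and $R_{n+1}\asymp R_n$. Let $(\mathbf e_a)$ be the canonical basis of $\R^d$. The $n$-th flight is the path
\[
 x_1^*(t)=-x_2^*(t)=R_n\,y_{a_n,t_n}(t)\,\mathbf e_{a_n},\qquad
 x_j^*=10j(\mathbf e_1+\mathbf e_2)\quad(j\ge3),
\]
restricted to the interval $[t_n+R_n^{-1},\,t_{n+1}-R_{n+1}^{-1}]$. By simplicity of the zeros and compactness,
\[
 y_{a_n,t_n}(t)\gtrsim\min(t-t_n,\,t_{n+1}-t).
\]
So for $R_0$ large, the flights satisfy the assumptions of Proposition \ref{prop:tube}, with $\varrho$ and $L$ independent of $n$ and $R_0$. We fix this $\varrho$. We may still enlarge $L$, and $\cD(t)$ denotes the set \eqref{eq:D} attached to the flights.

We join consecutive flights by a two-body scattering orbit. Let $\sff(y)=y/\abs y^{s+2}$ be the pair force. For $n\ge1$, let $Q$ be a solution of
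\[
 \ddot Q=\sff(2Q),\qquad \dot Q(-\infty)=-\mathbf e_{a_{n-1}},\qquad\dot Q(+\infty)=\mathbf e_{a_n}.
\]
If $a_{n-1}=a_n$, this is the head-on orbit. Otherwise it is an orbit deflected by a right angle. Such an orbit exists because the deflection angle varies continuously from $\pi$ to $0$ as the impact parameter goes from $0$ to $\infty$ \cite[\S18]{LL}. We fix one orbit for each of the four possible pairs $(a_{n-1},a_n)$. They satisfy
\begin{equation}\label{eq:Q}
 \abs{\dot Q}\le1,\qquad\abs{Q(\tau)}\asymp1+\abs\tau,\qquad
 \abs{\dot Q(\tau)-\dot Q(\pm\infty)}\lesssim\abs\tau^{-s}\quad\text{as }\tau\to\pm\infty .
\end{equation}
With $\eps_n=R_n^{-2/s}$, the rescaled orbit $X(t)=\eps_nQ(R_n(t-t_n)/\eps_n)$ also solves $\ddot X=\sff(2X)$. Let $x^\circ=(X,-X,x_3^*,\dots,x_N^*)$, and let $S_n$ be the set of states $(x,v)$ such that
\[
 \abs{x_i-x_i^\circ(t_n)}\le\frac{\eps_n}{R_n}\ \ (i=1,2),\qquad
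 \abs{x_j-x_j^*}\le\frac\varrho{2N}\ \ (j\ge3),\qquad
 \abs{v-\dot x^\circ(t_n)}\le1 .
\]
For $R_0$ large we have $\abs{x_{12}}\asymp\eps_n$ on $S_n$. Therefore $S_n\subset\cX$, and
\begin{equation}\label{eq:Sn}
 \abs{S_n}\asymp R_n^{-2d(1+2/s)},\qquad E\gtrsim R_n^2\ \text{ on }S_n .
\end{equation}

The noise is additive, so \eqref{eq:SDE} can be solved for each continuous path $B$, forwards and backwards in time.

\begin{lemma}\label{lem:pass}
For $L$ and $R_0$ large enough, the following holds for every $n\ge1$ and either choice of sign. Assume that $\sigma\abs{B_t-B_{t_n}}\le1$ for $t$ between $t_n$ and $t_n\pm R_n^{-1}$. Then every solution with $Z_{t_n}\in S_n$ exists on this interval, and $Z_{t_n\pm R_n^{-1}}\in\cD(t_n\pm R_n^{-1})$.
\end{lemma}

\begin{proof}[{\bf Proof of Lemma \ref{lem:pass}}]
We move $t_n$ to $0$ and write $R,\eps$ for $R_n,\eps_n$. We give the estimate for $0\le t\le1/R$; it is the same for negative times, with $\abs t$ in place of $t$. Let $y=x-x^\circ$ and $\nu(t)=\sup_{[0,t]}\abs{\dot y}$. We have
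\[
 \abs{y_1}+\abs{y_2}\le\frac{2(1+\nu)}R(\eps+Rt),\qquad\abs X\asymp\eps+Rt .
\]
As long as $\nu\le\sqrt R$, and for $R$ large, this gives $\abs{y_1}+\abs{y_2}\le\abs X$. All mutual distances other than $\abs{x_{12}}$ are then at least $1$. By the mean value theorem,
\[
 \abs{\sff(x_{12})-\sff(2X)}\lesssim(1+\nu)R^{-1}(\eps+Rt)^{-s-1}.
\]
The friction is $O(R)$ and all remaining forces are $O(1)$, so their integrals over $[0,1/R]$ are $O(1)$. Hence
\[
 \nu(t)\le C+C\int_0^t\frac{1+\nu(t')}{R(\eps+Rt')^{s+1}}\dd t',
 \qquad\text{where}\quad
 \int_0^\infty\frac{\dd t'}{R(\eps+Rt')^{s+1}}=\frac1{sR^2\eps^s}=\frac1s .
\]
Gronwall's lemma gives $\nu\le C$, with $C$ independent of $R$. For $R$ large, the condition $\nu\le\sqrt R$ therefore holds on the whole interval.

At $t=\pm1/R$ we thus have $\abs y\le\varrho/2+o(1)$ and $\abs{\dot y}\le C$, where $o(1)$ refers to $R\to\infty$. By \eqref{eq:Q},
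\begin{align*}
 X(1/R)&=\mathbf e_{a_n}+o(1), & \dot X(1/R)&=R\,\mathbf e_{a_n}+O(1),\\
 X(-1/R)&=\mathbf e_{a_{n-1}}+o(1), & \dot X(-1/R)&=-R\,\mathbf e_{a_{n-1}}+O(1).
\end{align*}
Taylor's formula and $R_n=g_{a_{n-1}}(t_{n-1})R_{n-1}$ show that $x_1^*$ and $\dot x_1^*$ have the same expansions at these two times. The claim follows.
\end{proof}

From now on, $L$ and $R_0$ are fixed and large.

\begin{prop}\label{prop:chain}
For every $n\ge1$ and $z\in S_n$, we have $P_{t_n,t_{n+1}}(z,S_{n+1})\gtrsim R_{n+1}^{-4d(1+2/s)}$.
\end{prop}

\begin{proof}[{\bf Proof of Proposition \ref{prop:chain}}]
Let $t'=t_n+R_n^{-1}$ and $t''=t_{n+1}-R_{n+1}^{-1}$. Since $R_0$ is large, the condition on the noise in Lemma \ref{lem:pass} holds with probability at least $1/2$ on each of the intervals $[t_n,t']$ and $[t'',t_{n+1}]$. When it holds on the first one, $Z_{t'}\in\cD(t')$.

Fix the increments of $B$ on $[t'',t_{n+1}]$, and assume that they satisfy the condition. The backward flow maps $S_{n+1}$ onto a compact set $S'\subset\cD(t'')$. The drift has divergence $-\gamma Nd<0$, so $\abs{S'}\ge\abs{S_{n+1}}$. These increments are independent of the path up to time $t''$. Proposition \ref{prop:tube} therefore shows that, from any point of $\cD(t')$, the event $Z_{t''}\in S'$ has conditional probability at least $c\abs{S_{n+1}}^2$. On this event $Z_{t_{n+1}}\in S_{n+1}$. We conclude that
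\[
 P_{t_n,t_{n+1}}(z,S_{n+1})\ge\tfrac14c\abs{S_{n+1}}^2,
\]
and we use \eqref{eq:Sn}.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:tails}}\label{sec:proofs}

\step{Proof of Theorem \ref{thm:main}}
Assume \eqref{eq:stable}. By Proposition \ref{prop:Lyap} and Lemma \ref{lem:pos}, Theorem \ref{thm:Harris} applies to $P_{0,T}$ with each of the weights $E^k$ and $m_*$. So $P_{0,T}$ has a unique invariant probability measure $G_0$, and $\int m_*\dd G_0<\infty$.

Since $P_{0,T}=(P_{0,1})^T$, the measure $G_0P_{0,1}$ is also invariant for $P_{0,T}$, and it must equal $G_0$. Thus $G_t=G_0P_{0,t}$, extended periodically to $t\in\R$, is a periodic state. It is the only one, because the value at time $0$ of any periodic state is invariant for $P_{0,T}$. The second bound in \eqref{eq:short} gives (1), with $\delta=\theta/(64\kappa T)$. Theorem \ref{thm:Harris} gives (2) when $t$ is a multiple of $T$, and the first bound in \eqref{eq:short} extends it to all $t\geq0$.

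Now assume that \eqref{eq:stable} fails, and write $\Phi=\Phi(1,0)$. The mean $\bar Z=\frac1N\sum_iZ_i$ solves a linear equation, so that
\[
 \bar Z_n=\Phi^n\bar Z_0+\sum_{k<n}\Phi^k\xi_k .
\]
The $\xi_k$ are independent, identically distributed Gaussian vectors, independent of $\bar Z_0$. They are non-degenerate, because a solution of $\dot\zeta=-\sfA^{\top}\zeta$ whose second component vanishes on $[0,1]$ is zero. Since $\norm{\Phi^k}\ge1$ for all $k$, the covariance of the sum has trace at least $cn$. It therefore has an eigenvalue at least $cn/(2d)$. Hence $\PP(\abs{\bar Z_n}\le r)\lesssim r/\sqrt n$ for every $r>0$ and every initial law. This rules out a periodic state. \qed

\step{Proof of Theorem \ref{thm:tails}}
Take $\gamma_0$ from Lemma \ref{lem:axes}. Then \eqref{eq:stable} holds, and the upper bound follows from Theorem \ref{thm:main} and Markov's inequality.

For the lower bound, Lemma \ref{lem:pos} gives $G_{t_1}(S_1)>0$. Iterating Proposition \ref{prop:chain} and using $R_n\le R_0e^{Cn}$, we obtain
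\begin{equation}\label{eq:mass}
 G_{t_n}(S_n)\ge\exp(-C_4n^2-Cn),\qquad n\ge1,
\end{equation}
where $C_4$ depends only on $d,s,K$. Let $h$ be large. By \eqref{eq:Pi} and \eqref{eq:Sn}, there is $n\le C_5\ln h+C$, with $C_5$ depending only on $K$, such that $E\ge4e^{2\kappa}h$ on $S_n$.

By periodicity, it is enough to consider $t\in[t_n-1,t_n]$. We apply Lemma \ref{lem:growth} on a time interval of length $1$. If $E(Z_t)<h$ and $\xi\le\sqrt h$, then $E(Z_{t_n})<4e^{2\kappa}h$, so $Z_{t_n}\notin S_n$. Therefore
\[
 G_{t_n}(S_n)\le G_t(E\ge h)+Ce^{-ch}.
\]
With \eqref{eq:mass}, this gives $G_t(E\ge h)\ge e^{-\delta'(\ln h)^2}$ for all large $h$, where $\delta'=2C_4C_5^2$. The remaining values of $h$ follow by monotonicity. \qed

\appendix
\section{The Harris theorem}\label{sec:Harris}

We use the geometric form of the theorem, with the local condition written in total variation. Proofs can be found in \cite{Hairer,CM}; see also \cite{HM11}.

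\begin{thm}\label{thm:Harris}
Let $P$ be a Markov kernel on $\cX$ and let $m\colon\cX\to[1,\infty)$ be measurable. Assume that
\begin{enumerate}
 \item $Pm\le\rho m+C$ for some $\rho<1$ and $C<\infty$;
 \item for every $h$ there is $\alpha>0$ such that $\norm{P(z,\cdot)-P(z',\cdot)}_1\le2(1-\alpha)$ whenever $m(z)\le h$ and $m(z')\le h$.
\end{enumerate}
Then $P$ has a unique invariant probability measure $G$, and $\norm G_m<\infty$. Moreover, there are $C',\lambda>0$ such that
\[
 \norm{\mu P^n-G}_m\le C'e^{-\lambda n}\norm{\mu-G}_m
\]
for every $n\geq0$ and every probability measure $\mu$ with $\norm\mu_m<\infty$.
\end{thm}

Uniqueness holds among all probability measures. Indeed, $P^n(z,\cdot)\to G$ in total variation for every $z$, so $\mu P^n\to G$ for every $\mu$ by dominated convergence.

\end{document}
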